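\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\sym}{\mathcal{S}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title[Symbols, entanglement and conic stability]
{Symbols, entanglement and the preservers of conic stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

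\begin{abstract}
For a proper cone $K\subseteq\R^d$, a polynomial is $K$-stable if none of its
zeros has its imaginary part in the interior of $K$. For the non-negative
orthant, Borcea and Br\"and\'en characterized the linear operators preserving
stability by the stability of a symbol.

We determine the cones to which this characterization extends: it holds for
differential operators in any number of vector variables if and only if $K$ is
simplicial. For every other cone we construct an operator which preserves the
stability of all product polynomials but is not a preserver, so that no other
product kernel can repair the theorem. The obstruction is entanglement, and it
leads to two exact criteria. The Lieb--Sokal theorem holds for a coupling of two
cones if and only if the coupling breaks entanglement with all Lorentz cones. On
a symmetric cone, a second-order operator is a preserver if and only if its
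symbol is stable and its principal form is separable. For psd-stability, the
latter condition is a single linear matrix inequality.
\end{abstract}

\maketitle

\section{Introduction}\label{se:intro}

Stable polynomials are a basic tool in the theory of Lee--Yang zeros
\cite{lieb-sokal}, of negative dependence \cite{bbl} and of interlacing families
\cite{mss}; see \cite{wagner} for a survey. In most applications, stability is
established by applying stability preserving operators to a simple polynomial.
Two theorems make this practical. Lieb and Sokal \cite{lieb-sokal} proved that
$\varphi(-\partial)f$ is stable or zero whenever $\varphi$ and $f$ are stable.
Building on their work, Borcea and Br\"and\'en \cite{bb-invent,bb-weyl} showed
that, up to degenerate cases, a linear operator preserves stability exactly when
its \emph{symbol} is stable. The symbol is the image of one product kernel, namely
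$\prod_j(z_j+w_j)^{k_j}$ or $\prod_j e^{-z_jw_j}$.

J\"orgens and Theobald \cite{jt} replaced the orthant in the definition of
stability by a convex cone $K\subseteq\R^d$. A polynomial is \emph{$K$-stable}
if it has no zero in the tube $\R^d+i\inter K$. For the cone of positive
semidefinite matrices one speaks of \emph{psd-stability}. They asked how much of
the classical theory, and in particular of the theory of preservers, carries over
to cones \cite[Section~6]{jt}. Codenotti, Gardoll and Theobald \cite{cgt} took up
this question. They proved preservation under directional derivatives and a conic
Lieb--Sokal lemma for one scalar auxiliary variable. For psd-stability they
treated matrix inversion and certain initial forms. Connections between conic
stability and positive maps appear in \cite{dgt}. Recently, Liu \cite{liu}
characterized the second-order constant coefficient semigroups
$e^{-tB(\partial)}$ which preserve $K$-stability and deduced the Lee--Yang
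theorem for the $O(N)$ model; see also the independent work of Sun \cite{sun}.

In this paper we decide, for every proper cone, whether the two classical
theorems extend. As in the classical setting, the number of variables is
arbitrary, but each variable now ranges over the tube of $K$ instead of the upper
half-plane. Tubes over cones were already discussed by Lieb and Sokal in
connection with vector spins. To our recollection they noted that the direct
extension of their theorem fails for the light cone, and we claim no novelty for
that special case. The general answers turn out to be governed by entanglement
between cones in the sense of \cite{alpp,amh,lmh}.

\smallskip
\noindent
{\bf Main results.}
1. \emph{The symbol theorem holds exactly for simplicial cones}
(Theorem~\ref{th:main}). If $K$ is not simplicial, then for some $n$ there is an
invertible differential operator with constant coefficients and stable symbol
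which does not preserve $K^n$-stability, although it maps every product
$f_1(z_1)\cdots f_n(z_n)$ of $K$-stable polynomials to a stable polynomial.
Hence no product kernel detects the preservers. This applies to polyhedral cones
as well, and to cones arbitrarily close to an orthant.

2. \emph{The Lieb--Sokal theorem for pairs of cones} (Theorem~\ref{th:ls}). Let
$A$ be a linear map with $A(K)\subseteq K'$. The operators
$\varphi(-A^T\partial_1,\ldots,-A^T\partial_n)$, for all $n$ and all
$(K^*)^n$-stable $\varphi$, preserve $(K')^n$-stability if and only if $A$ is
Lorentz-entanglement breaking. Sufficiency follows from Liu's criterion. The new
part is necessity, which rests on a tensor power construction.

3. \emph{Preservers of order at most two.} For every cone, a differential
operator of order two with polynomial coefficients is a preserver if its symbol
is stable and its principal form is separable (Theorem~\ref{th:general}). For
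symmetric cones these conditions are also necessary
(Theorem~\ref{th:symmetric}). For psd-stability, the separability condition is
equivalent to the positive semidefiniteness of one explicit matrix.

\medskip
Section~\ref{se:prelim} fixes notation and recalls facts on cones and positive
maps. Section~\ref{se:general} treats symbols and second-order operators for
arbitrary cones, and Section~\ref{se:psd} specializes to symmetric cones.
Section~\ref{se:ls} contains the Lieb--Sokal theorem for pairs of cones. In
Section~\ref{se:main} we combine Sections~\ref{se:general} and~\ref{se:ls} to
prove the first result, and we close with the case of one vector variable.

\section{Preliminaries}\label{se:prelim}

A cone $K\subseteq\R^d$ is \emph{proper} if it is closed, convex and pointed and
has non-empty interior. The cones denoted by $K$, $K'$ and $C$ are always proper.
A cone is \emph{simplicial} if it is generated by a basis. The scalar product
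$\langle\cdot,\cdot\rangle$ is extended bilinearly to $\C^d$, and $K^*$ is the
dual cone.

\subsection{Conic stability}
Let $\cH_K=\R^d+i\inter K$. A polynomial $f\in\C[z]$ is \emph{$K$-stable} if it
has no zero in $\cH_K$. We say \emph{stable} if the cone is clear. A linear
operator on $\C[z]$ \emph{preserves $K$-stability} if it maps each $K$-stable
polynomial to a $K$-stable polynomial or to zero. For the cone $K^n$ we write
$z=(z_1,\ldots,z_n)$ with $z_j\in\C^d$, and $\partial_j$ is the gradient in
$z_j$. A \emph{stable product} is a polynomial $f_1(z_1)\cdots f_n(z_n)$ with
$K$-stable factors.

By Hurwitz' theorem, a locally uniform limit of zero-free holomorphic functions
on $\cH_K$ is zero-free or identically zero. In particular, if $F(z,w)$ is
$K\times K'$-stable, then fixing $z$ or $w$ at a real point gives a stable
polynomial or zero. By rescaling, the non-zero homogeneous parts of $F$ of lowest
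and of highest degree in $w$ are stable. The following facts are standard;
compare \cite[Lemma~3.1]{cgt} and \cite{jt}.

\begin{lemma}\label{le:basic}
Let $f$ be $K$-stable and $v\in K$.
\begin{enumerate}[label=\alph*)]
\item For $z\in\cH_K$, the vector $\xi=-\nabla f(z)/f(z)$ satisfies
$\Im\xi\in K^*$.
\item If $\Im a>0$, then $(a-\partial_v)f$ is $K$-stable. Moreover,
$\partial_vf$ is $K$-stable or zero.
\item The polynomial whose coefficients are the imaginary parts of those of $f$
is $K$-stable or zero.
\end{enumerate}
\end{lemma}

\begin{proof}
The roots $t_k$ of $t\mapsto f(z+tv)$ have negative imaginary parts, and
$\langle\xi,v\rangle=\sum_k1/t_k$. This gives a). Part b) follows from
$(a-\partial_v)f=(a+\langle\xi,v\rangle)f$ and the limit $a\to0$. For c), let
$f^*(z)=\overline{f(\bar z)}$ and $z=x+iy\in\cH_K$. Since $t\mapsto f(x+ty)$ has
no root with $\Im t>0$, we have $|f^*(z)|=|f(x-iy)|\le|f(z)|$. Thus
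$f-\rho f^*$ is stable for $|\rho|<1$. Now let $\rho\to1$.
\end{proof}

\subsection{Differential operators and symbols}
A \emph{differential operator} is a finite sum
$T=\sum_\kappa c_\kappa(z)\partial^\kappa$ with $c_\kappa\in\C[z]$. Its
\emph{symbol} is
\[
\sigma_T(z,w)=e^{\langle z,w\rangle}\,T\big(e^{-\langle z,w\rangle}\big)
=\sum\nolimits_\kappa c_\kappa(z)(-w)^\kappa ,
\]
and it is called stable if it is $K\times K^*$-stable. The operator
$\varphi(-\partial)$ has the symbol $\varphi(w)$. For a polynomial $f$ we put
\[
F_f(z,w)=e^{\langle z,w\rangle}\,T\big(e^{-\langle z,w\rangle}f\big)
=\sum\nolimits_\kappa c_\kappa(z)(\partial-w)^\kappa f(z),
\]
so that $F_1=\sigma_T$ and $F_f(z,0)=Tf(z)$.

\begin{theorem}[Borcea, Br\"and\'en \cite{bb-weyl}]\label{th:bb}
A non-zero differential operator preserves $\R^d_{\ge0}$-stability if and only if
its symbol is stable.
\end{theorem}

By a linear change of coordinates, the same holds for all simplicial cones.

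\subsection{Positive maps and Lorentz cones}
A linear map $A$ with $A(K)\subseteq K'$ is called a \emph{positive map}
$A:K\to K'$. It is \emph{strictly positive} if it sends $K\setminus\{0\}$ into
$\inter K'$. Both properties pass to the transpose $A^T:(K')^*\to K^*$. Every
positive map is a limit of strictly positive ones.

Let $e_0,\ldots,e_m$ be the standard basis of $\R^{1+m}$, let
$J=\diag(1,-1,\ldots,-1)$ and $q(x)=\langle x,Jx\rangle$. The \emph{Lorentz cone}
$L_m=\{x:x_0\ge0,\ q(x)\ge0\}$ is self-dual and invariant under $J$. The form $q$
is $L_m$-stable, because $t\mapsto q(x+ty)$ is real-rooted for real $x$ and
$y\in\inter L_m$. Conversely, all stable quadratic forms come from $q$.

\begin{lemma}\label{le:quadratic}
Let $G$ be a complex $K$-stable quadratic form with $G(e)>0$ for some
$e\in\inter K$. Then $G$ is real, it is positive on $\inter K$, and
$G=q\circ\gamma$ for a positive map $\gamma:K\to L_m$.
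\end{lemma}

\begin{proof}
Assume $G(e)=1$. For real $x$, the polynomial
$G(x+te)=t^2+2\gamma_0(x)t+G(x)$ is real-rooted, since $G$ is stable and even.
Hence $G$ and $\gamma_0$ are real, and $\gamma_0^2-G$ is a sum of squares
$\gamma_1^2+\cdots+\gamma_m^2$ of linear forms. On $\inter K$ we have
$G(y)=-G(iy)\ne0$. By connectedness, first $G$ and then $\gamma_0$ is positive
there.
\end{proof}

\subsection{Entanglement}
We use the terminology of \cite{amh,lmh}.

\begin{definition}
a) A map $A:K\to K'$ is \emph{entanglement breaking} if it is a finite sum of
maps $ul^T$ with $u\in K'$ and $l\in K^*$.

b) A positive map $A:K\to K'$ is \emph{Lorentz-entanglement breaking} if
$A\alpha$ is entanglement breaking for every $m$ and every positive
$\alpha:L_m\to K$.

c) A quadratic form is \emph{separable} (with respect to $K$) if it can be
written as $Q(w)=\sum_k\langle u_k,w\rangle\langle v_k,w\rangle$ with
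$u_k,v_k\in K$.
\end{definition}

The entanglement breaking maps and the separable forms constitute convex cones
with compact bases, so these cones are closed. By separation, $A$ is entanglement
breaking if and only if $\tr(\beta A)\ge0$ for all positive $\beta:K'\to K$.
Consequently, a positive map $A$ is Lorentz-entanglement breaking if and only if
\begin{equation}\label{eq:leb}
\tr(\beta A\alpha)\ge0\quad\text{for all $m$ and all positive }
\alpha:L_m\to K,\ \beta:K'\to L_m .
\end{equation}
Likewise, for a symmetric matrix $S$, the form $\langle w,Sw\rangle$ is separable
if and only if $\tr(S\Theta)\ge0$ for all symmetric positive $\Theta:K\to K^*$.

\begin{example}\label{ex:diagonal}
If $\sum_k|s_k|\le1$, then $\diag(1,s_1,\ldots,s_m):L_m\to L_m$ is entanglement
breaking. Indeed, it is a convex combination of $e_0e_0^T$ and of the maps
\[
e_0e_0^T\pm e_ke_k^T=\tfrac12(e_0+e_k)(e_0\pm e_k)^T
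+\tfrac12(e_0-e_k)(e_0\mp e_k)^T .
\]
\end{example}

\section{Second-order preservers for conic stability}\label{se:general}

In this section $K$ is arbitrary. We show that one half of Theorem~\ref{th:bb}
always holds, and that the other half holds up to order two under a separability
assumption.

\begin{theorem}\label{th:general}
Let $T$ be a non-zero differential operator.
\begin{enumerate}[label=\alph*)]
\item If $T$ preserves $K$-stability, then $\sigma_T$ is stable.
\item If $T$ has order two and $\sigma_T$ is stable, then the part of $\sigma_T$
of degree two in $w$ equals $c(z)Q(w)$, where $c\in\C[z]$ and $Q$ is a real
$K^*$-stable quadratic form which is positive on $\inter K^*$.
\item Let $\sigma_T$ be stable. If $T$ has order at most one, or if $T$ has order
two and $Q$ is separable, then $T$ preserves $K$-stability.
\end{enumerate}
\end{theorem}

We call $Q$ the \emph{principal form} of $T$. It is unique up to a positive
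factor. Part a) is the case $n=1$, $f=1$ of the next lemma.

\begin{lemma}\label{le:necessary}
Let $T\ne0$ be a differential operator in $z_1,\ldots,z_n$ which maps every
stable product to a $K^n$-stable polynomial or to zero. Then $F_f$ is
$K^n\times(K^*)^n$-stable for every stable product $f$.
\end{lemma}

\begin{proof}
Put $C=K^n$, and let $\mathcal P$ be the set of entire functions which are
locally uniform limits of stable products. It is closed under multiplication. For
$g\in\mathcal P$, the function $Tg$ is zero-free on $\cH_C$ or identically zero.

Let $E$ be the set of non-zero vectors of $C^*$ which are supported in one of the
$n$ blocks. For $l\in E$ and $\ell=\langle l,z\rangle$, the set $\mathcal P$
contains
\[
e^{-a\ell}=\lim_{k\to\infty}(1-a\ell/k)^k
\quad\text{and}\quad
e^{-is\ell}-\rho=\lim_{k\to\infty}\big((1-is\ell/k)^k-\rho\big)
\]
whenever $\Im a\ge0$, $s>0$ and $|\rho|\le1$. Hence
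$g_w=e^{-\langle z,w\rangle}f$ belongs to $\mathcal P$ for $w\in\cH_{C^*}$, and
$F_f(\cdot,w)$ is stable or zero. It remains to show that the algebraic set
$\mathcal N=\{w:F_f(\cdot,w)\equiv0\}$ does not meet $\cH_{C^*}$. This set has no
interior point, because the part of $F_f$ of highest degree in $w$ is $f$ times
that of $\sigma_T$.

Suppose $w\in\mathcal N\cap\cH_{C^*}$. Let $l\in E$, and let $s>0$ be so small
that $w-2isl\in\cH_{C^*}$. For small $a,b\in\C$, the roots $\rho_1,\rho_2$ of
$X^2+aX+b$ lie in the unit disc, and so
\[
g_w+a\,g_{w-isl}+b\,g_{w-2isl}
=g_{w-2isl}\,(e^{-is\ell}-\rho_1)(e^{-is\ell}-\rho_2)\in\mathcal P .
\]
Since $Tg_w=0$, the function $a\,Tg_{w-isl}+b\,Tg_{w-2isl}$ is zero-free on
$\cH_C$ or zero. We can choose a small $(a,b)\neq0$ for which it vanishes at some
point of $\cH_C$. Thus $Tg_{w-isl}$ and $Tg_{w-2isl}$ are linearly dependent.
They are polynomials times distinct exponentials, so one of them is zero. As $s$
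varies, we obtain infinitely many points of $\mathcal N$ on the line $w+\C l$,
which therefore lies in $\mathcal N$. Applying this successively to a basis
chosen from $E$ shows that $w$ is an interior point of $\mathcal N$, a
contradiction.
\end{proof}

For part c), we compare complex numbers by means of the function
\[
\vartheta(\mu)=|\mu|-\Re\mu=2\big(\Im\sqrt\mu\big)^2 .
\]
It is subadditive and positively homogeneous.

\begin{lemma}\label{le:parabola}
For $\zeta_1,\zeta_2\in\C$ we have
$\vartheta(\zeta_1\zeta_2)\ge2\Im\zeta_1\Im\zeta_2$. If $a,b\ge0$ and
$\vartheta(\mu)>2ab$, then $\mu=\zeta_1\zeta_2$ with $\Im\zeta_1>a$ and
$\Im\zeta_2>b$.
\end{lemma}

\begin{proof}
The first claim follows from $|\zeta_1\zeta_2|\ge\Re(\zeta_1\bar\zeta_2)$. For
the second, choose the square root with $\Im\sqrt\mu>\sqrt{ab}$, and take
$\zeta_1=s\sqrt\mu$ and $\zeta_2=\sqrt\mu/s$ for a suitable $s>0$.
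\end{proof}

If $p$ is a polynomial of degree at most two with quadratic part $p_2$, then
\begin{equation}\label{eq:jet}
\frac{p(w-\partial)f}{f}=p(w+\xi)+p_2(\partial)\log f,
\qquad\xi=-\frac{\nabla f}{f},
\end{equation}
wherever $f\ne0$. This follows from
$\partial_u\partial_vf/f=\langle\xi,u\rangle\langle\xi,v\rangle
+\partial_u\partial_v\log f$.

\begin{proposition}\label{pr:separable}
Let $p$ be a $K^*$-stable polynomial of degree at most two whose quadratic part
is a complex multiple of a separable form. If $f$ is $K$-stable, then
$p(w-\partial)f(z)\ne0$ for all $z\in\cH_K$ and $w\in\cH_{K^*}$.
\end{proposition}

\begin{proof}
Fix $z$ and $w$. By Lemma~\ref{le:basic}, $\eta=\Im\xi$ lies in $K^*$, and so
$w+\xi=x+iy$ with $y=\eta+\Im w\in\inter K^*$. If $p_2=0$, the claim follows from
\eqref{eq:jet}. Otherwise we may assume
$p_2=Q=\sum_k\langle u_k,\cdot\rangle\langle v_k,\cdot\rangle$ with
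$u_k,v_k\in K\setminus\{0\}$. Then $Q(y)>Q(\eta)\ge0$.

By stability, $p(x+ty)=Q(y)(t-t_1)(t-t_2)$ with $\Im t_1,\Im t_2\le0$. Setting
$t=i$ and using Lemma~\ref{le:parabola}, we get
\begin{equation}\label{eq:lower}
\vartheta\big(p(w+\xi)\big)\ge2Q(y)>2Q(\eta).
\end{equation}
Now put $\mu_k=-\partial_{u_k}\partial_{v_k}\log f(z)$. For $\Im a,\Im b>0$, the
polynomial $(a-\partial_{u_k})(b-\partial_{v_k})f$ is stable by
Lemma~\ref{le:basic}. Evaluation at $z$ gives
\[
(a+\langle\xi,u_k\rangle)(b+\langle\xi,v_k\rangle)\ne\mu_k .
\]
Hence $\vartheta(\mu_k)\le2\langle\eta,u_k\rangle\langle\eta,v_k\rangle$ by
Lemma~\ref{le:parabola}, and subadditivity yields
$\vartheta(\sum_k\mu_k)\le2Q(\eta)$. Together with \eqref{eq:lower}, this shows
that $p(w+\xi)-\sum_k\mu_k\neq0$. By \eqref{eq:jet}, that is the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:general}]
Part a) was proved in Lemma~\ref{le:necessary}.

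b) The part $\sigma_2(z,w)$ of degree two in $w$ is stable. Fix
$e\in\inter K^*$ and let $c(z)=\sigma_2(z,e)$, which does not vanish on $\cH_K$.
For $z\in\cH_K$, Lemma~\ref{le:quadratic} shows that the form
$\sigma_2(z,\cdot)/c(z)$ is real and positive on $\inter K^*$. Its coefficients
are real-valued holomorphic functions of $z$, hence constant.

c) Let $f$ be $K$-stable. Proposition~\ref{pr:separable}, applied to
$p=\sigma_T(z,\cdot)$ for each $z\in\cH_K$, shows that $F_f$ is stable. Hence
$Tf=F_f(\cdot,0)$ is stable or zero.
\end{proof}

\section{Second-order preservers for psd-stability}\label{se:psd}

We now show that the separability condition is necessary for the cone
$\sym_N^+$ of positive semidefinite matrices in the space $\sym_N$ of real
symmetric $N\times N$ matrices. The proof works for every \emph{symmetric cone},
that is, for the cone of squares $K=K^*$ of a Euclidean Jordan algebra with its
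trace form. Let $\det$ be the determinant and $P$ the quadratic representation of
the algebra. We use three standard facts \cite{fk,nt}.
\begin{enumerate}[label=(S\arabic*)]
\item The polynomial $\det$ is real, $K$-stable and positive on $\inter K$.
\item For $x\in\inter K$, the map $P(x)$ is symmetric and positive definite, it
maps $K$ onto $K$, and the Hessian of $-\log\det$ at $x$ is
$H_x(u,v)=\langle P(x)^{-1}u,v\rangle$.
\item For $a,b\in\inter K$ there is an $x\in\inter K$ with $P(x)b=a$.
\end{enumerate}
For matrices, $P(X)U=XUX$, and the point in (S3) is
$X=B^{-1/2}(B^{1/2}AB^{1/2})^{1/2}B^{-1/2}$.

A real quadratic form on $\sym_N$ can be written as
$Q(W)=\sum_k\tr(A_kW)\tr(B_kW)$ with $A_k,B_k\in\sym_N$. Then
$Q(\partial)=\sum_k\partial_{A_k}\partial_{B_k}$, and the symmetric
$N^2\times N^2$ matrix
\[
\widehat Q=\tfrac12\sum\nolimits_k(A_k\otimes B_k+B_k\otimes A_k)
\]
depends only on $Q$. Together with Theorem~\ref{th:general}, the following result
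characterizes all preservers of order at most two.

\begin{theorem}\label{th:symmetric}
Let $K$ be a symmetric cone, and let $T$ be a differential operator of order two
with stable symbol and principal form $Q$. The following are equivalent.
\begin{enumerate}[label=\alph*)]
\item $T$ preserves $K$-stability.
\item $Q(\partial)\log\det\le0$ on $\inter K$.
\item $Q$ is separable.
\end{enumerate}
For $K=\sym_N^+$, they hold if and only if $\widehat Q$ is positive semidefinite.
\end{theorem}

In general, positive semidefiniteness of $\widehat Q$ is weaker than
separability. The next lemma shows that the difference disappears for forms of
Lorentzian signature.

\begin{lemma}\label{le:superharmonic}
Let $K$ be a symmetric cone and
$Q(w)=\langle a_0,w\rangle^2-\sum_{k=1}^m\langle a_k,w\rangle^2$ with $a_0\in K$.
If $Q(\partial)\log\det\le0$ on $\inter K$, then $Q$ is separable.
\end{lemma}

\begin{proof}
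The hypothesis says that
\begin{equation}\label{eq:hessian}
H_x(a_0,a_0)\ge\sum\nolimits_{k\ge1}H_x(a_k,a_k)
\quad\text{for all }x\in\inter K .
\end{equation}
Since $H_x\ge0$ on $K\times K$, this persists if an element of $K$ is added to
$a_0$. As separability is a closed condition, we may assume $a_0\in\inter K$.

We have to show that
$\langle\Theta a_0,a_0\rangle\ge\sum_{k\ge1}\langle\Theta a_k,a_k\rangle$ for
every symmetric positive $\Theta:K\to K$. After adding a small multiple of the
identity, we may assume $\Theta a_0\in\inter K$. By (S3), there is an $x$ such
that $\Psi=P(x)\Theta$ fixes $a_0$. Since $\Psi(K)\subseteq K$, the map $\Psi$
sends the compact neighborhood $(a_0-K)\cap(K-a_0)$ of the origin into itself.
Its eigenvalues therefore have modulus at most one. Moreover,
$H_x(\Psi u,v)=\langle\Theta u,v\rangle$, so $\Psi$ is self-adjoint for the
scalar product $H_x$. It follows that $\langle\Theta u,u\rangle\le H_x(u,u)$ for
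all $u$, with equality for $u=a_0$. Now the claim follows from
\eqref{eq:hessian}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:symmetric}]
Lemmas~\ref{le:quadratic} and~\ref{le:superharmonic} show that b) implies c), and
c) implies a) by Theorem~\ref{th:general}.

Assume a), and let $c(z)Q(w)$ be the quadratic part of $\sigma_T$. By continuity,
it suffices to prove b) at points $x\in\inter K$ with $c(x)\ne0$. Put
$\mu=-Q(\partial)\log\det(x)$ and $\xi=-\nabla\log\det(x)$, which are real. For
$f=\det^k$, the polynomial $F_f$ is stable by Lemma~\ref{le:necessary}, and
\eqref{eq:jet} gives
\[
F_f(x,w)/f(x)=\sigma_T(x,w+k\xi)-k\,c(x)\mu .
\]
This polynomial in $w$ is not zero, hence it is stable. Substitute
$\sqrt k\,w-k\xi$ for $w$, divide by $k\,c(x)$ and let $k\to\infty$. We find that
$Q(w)-\mu$ is stable. Since $Q$ takes every negative value on $i\inter K$, we
conclude that $\mu\ge0$.

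Finally let $K=\sym_N^+$. If $Q$ is separable, then $\widehat Q$ is a sum of
Kronecker products of positive semidefinite matrices. Conversely, for $X\succ0$
let $y\in\R^{N^2}$ be the vector of entries of $X^{-1}$. Then
\[
-Q(\partial)\log\det(X)=\sum\nolimits_k\tr(X^{-1}A_kX^{-1}B_k)
=y^T\widehat Q\,y ,
\]
so that $\widehat Q\succeq0$ implies b).
\end{proof}

For homogeneous operators with constant coefficients, preservation is thus
decided by the signatures of two symmetric matrices.

\begin{corollary}\label{co:psd}
Let $Q\ne0$ be a real quadratic form on $\sym_N$ with $Q(I)\ge0$. Then
$Q(\partial)$ preserves psd-stability if and only if $Q$ has exactly one positive
eigenvalue and $\widehat Q\succeq0$.
\end{corollary}

\begin{proof}
Necessity follows from Theorem~\ref{th:general}, Lemma~\ref{le:quadratic} and
Theorem~\ref{th:symmetric}. Conversely, the two conditions give
$Q=q\circ\gamma$ for a linear map $\gamma$, and
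$Q(W)=\tr\big(\widehat Q(W\otimes W)\big)>0$ for $W\succ0$. So $\gamma$ or
$-\gamma$ sends the positive definite matrices into $\inter L_m$. Hence $Q$ is
stable, and Theorem~\ref{th:symmetric} applies.
\end{proof}

\begin{example}\label{ex:cayley}
For $N\ge2$ and $c\ge1$, the form $Q_c(W)=c(\tr W)^2-\tr(W^2)$ is psd-stable. The
matrix $\widehat{Q_c}$ acts on $N\times N$ matrices by
$Y\mapsto cY-\frac12\big(Y^T+\tr(Y)I\big)$. Hence $Q_c(\partial)$ preserves
psd-stability if and only if $c\ge(N+1)/2$.

For $N=2$ and $c=1$ we obtain twice the Cayley operator
$\Omega=\partial_{z_{11}}\partial_{z_{22}}-\frac14\partial_{z_{12}}^2$. The
polynomials $\Omega\det(Z+W)^k=k(k+\frac12)\det(Z+W)^{k-1}$ are stable for all
$k\ge1$. However,
\[
\Omega\big(\det(Z+I)\det(Z-I)\big)=5\det(Z)+1
\]
vanishes at $Z=iI/\sqrt5$.
\end{example}

\section{The Lieb--Sokal theorem for pairs of cones}\label{se:ls}

The theorem of Lieb and Sokal turns the variables of one stable polynomial into
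derivatives acting on another one. For vector variables, this substitution
involves a linear map $A$. We determine for which $A$ the theorem holds.

\begin{theorem}[Lieb--Sokal theorem for pairs of cones]\label{th:ls}
For a positive map $A:K\to K'$, the following are equivalent.
\begin{enumerate}[label=\alph*)]
\item For every $n$ and every $(K^*)^n$-stable polynomial $\varphi$, the operator
$\varphi(-A^T\partial_1,\ldots,-A^T\partial_n)$ preserves $(K')^n$-stability.
\item For every $n$, the operator
$\exp\big(-\sum_{j=1}^n\langle\partial_{z_j},A\,\partial_{w_j}\rangle\big)$
preserves $(K')^n\times(K^*)^n$-stability.
\item $A$ is Lorentz-entanglement breaking.
\end{enumerate}
\end{theorem}

For example, consider $A=\diag(J_0,\ldots,J_m):L_m\to L_m$ with
$J_0\ge\max_k|J_k|$. By Example~\ref{ex:diagonal}, and by \eqref{eq:leb} for
diagonal sign matrices, condition c) reads $J_0\ge|J_1|+\cdots+|J_m|$. This is
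the anisotropy condition in the multicomponent Lee--Yang theorem of
\cite{lieb-sokal}. For other cones, such as the $3\times3$ Hermitian positive
semidefinite matrices, there are maps satisfying c) which are not entanglement
breaking \cite{lmh}, and hence do not factor through an orthant.

\subsection{The quadratic criterion}
The implication from c) to b) uses the following result of Liu
\cite[Theorem~2.2]{liu}. To keep the paper self-contained, we include a short
proof. Like Liu's, it examines a zero at which stability is about to be lost.

\begin{proposition}[Liu]\label{pr:liu}
Let $B$ be a real quadratic form such that $B(\partial)(q\circ\gamma)\ge0$ for
all $m$ and all positive $\gamma:C\to L_m$. Then $e^{-B(\partial)}F$ is
$C$-stable for every $C$-stable polynomial $F$.
\end{proposition}

\begin{proof}
Fix $e\in\inter C$ and a degree bound. Let $\mathcal F$ be the set of $C$-stable
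polynomials within this bound, and write $F^t=e^{-tB(\partial)}F$. The set
$\mathcal F$ is invariant under translations by vectors in $\R^d+iC$, where
$d=\dim C$. It is also invariant under dilations by $\lambda>0$, and
$F(\lambda\,\cdot)^t(z)=F^{\lambda^2t}(\lambda z)$. Its elements of norm one form
a compact set by Hurwitz' theorem. Hence
\[
Y=\{s\ge0:F^1(ise)=0\text{ for some }F\in\mathcal F\}
\]
is closed. It is also bounded. Indeed, for $0<s\in Y$, dilation gives an
$F\in\mathcal F$ of norm one with $F^{1/s^2}(ie)=0$, whereas $|F(ie)|$ is bounded
away from zero for such $F$.

By translation, $s\in Y$ as soon as $s\geq 0$ and some $F^1$ has a zero with
imaginary part in $se+C$. So if the claim fails, then $s=\max Y$ exists and is
positive, and $F^1(z+ise)$ is stable for all $F\in\mathcal F$. By dilation,
\[
G_t(z)=F^t\big(z+is\sqrt t\,e\big)
\]
is stable for all $t>0$ and $F\in\mathcal F$. Choose $F$ such that $G=G_1$
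vanishes at $0$. After replacing $F$ by a multiple of a suitable derivative
$\partial_e^kF$, we may assume $G(0)=0$ and $\partial_eG(0)=1$.

Near $t=1$, the polynomial $\zeta\mapsto G_t(\zeta e)$ has a smooth root
$\zeta(t)$ with $\zeta(1)=0$ and $\zeta'(1)=B(\partial)G(0)-is/2$. Stability
gives $\Im\zeta(t)\le0$, and therefore $\Im\zeta'(1)=0$. Let $g$ be the
polynomial formed by the imaginary parts of the coefficients of $G$, and let
$g_k$ be its homogeneous parts. We have shown that $B(\partial)g_2=s/2>0$.

By Lemma~\ref{le:basic}, $g$ is stable. So its lowest non-zero homogeneous part
is stable and does not vanish at $e$. Since $g_0=0$ and $g_1(e)=0$, this part is
$g_2$. Writing $G(\zeta e)=\zeta\prod_k(1-\zeta/\zeta_k)$ with $\Im\zeta_k\le0$,
we get $g_2(e)=-\sum_k\Im(1/\zeta_k)\le0$, and thus $g_2(e)<0$. By
Lemma~\ref{le:quadratic}, $-g_2=q\circ\gamma$ for a positive map $\gamma$. Hence
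$B(\partial)g_2\le0$, a contradiction.
\end{proof}

\subsection{A tensor power construction}
Let $V$ be the complex span of the polynomials $1,x_0,\ldots,x_m,q$. We view
$V^{\otimes n}$ as the space of polynomials in $n$ vector variables which belong
to $V$ in each of them. The following proposition turns any violation of
\eqref{eq:leb}, however small, into an operator which is not a preserver.

\begin{proposition}\label{pr:construction}
Let $\beta:C\to L_m$ be strictly positive, and let $\alpha:L_m\to C$ be positive
with $\alpha x\ne0$ for all $x\in L_m\setminus\{0\}$. Suppose that
$\tr(\beta\alpha)<0$. Then, for all large $n$, there is an $L_m^n$-stable
$\Phi\in V^{\otimes n}$ with $\Phi(0)\ne0$ such that
\[
T=\Phi(-\alpha^T\partial_1,\ldots,-\alpha^T\partial_n)
\]
does not preserve $C^n$-stability.
\end{proposition}

Amplifying a gap in the nuclear norm by tensor powers and anticommuting matrices
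is an idea that Aubrun and M\"uller-Hermes \cite{amh} used for tensor products of
Lorentz cones. We apply it in the larger space $V$, where it produces stable
polynomials.

Let $\mathcal G$ be the group of linear maps which preserve $L_m$ and multiply
$q$ by a positive constant. It is closed under transposition, acts transitively
on $\inter L_m$ and leaves $V$ invariant. The normal form in the next lemma is
due to Hildebrand \cite{hildebrand}.

\begin{lemma}\label{le:normal}
Let $\Lambda:L_m\to L_m$ be strictly positive with $\tr\Lambda<0$. Then there are
$g_1,g_2\in\mathcal G$ such that $g_1\Lambda g_2=\diag(1,s_1,\ldots,s_m)$ with
$s_k\ge0$ and $\sum_ks_k>1$.
\end{lemma}

\begin{proof}
The map $J\Lambda^TJ\Lambda$ is strictly positive. By Brouwer's theorem it has an
eigenvector $x\in\inter L_m$. Then $\langle u,Jx\rangle=0$ implies
$\langle\Lambda u,J\Lambda x\rangle=0$. Choose $g_1,g_2\in\mathcal G$ with
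$g_2e_0=x$ and $g_1\Lambda x=e_0$. The map $g_1\Lambda g_2$ fixes $e_0$ and sends
$e_0^\perp$ into itself, and a singular value decomposition on $e_0^\perp$ gives
the diagonal form. If $\sum_ks_k\le1$, then $\Lambda$ would be entanglement
breaking by Example~\ref{ex:diagonal}, and its trace would be non-negative.
\end{proof}

\begin{lemma}\label{le:ball}
Let $r>0$, let $h(x)=q(x+ire_0)$ and $H=h^{\otimes n}$. If $R\in V^{\otimes n}$
satisfies $|R|\le|H|$ at all real points, then $H+\rho R$ is $L_m^n$-stable for
every $\rho\in\C$ with $|\rho|<1$.
\end{lemma}

\begin{proof}
Restrict $H$ and $R$ to a line $x+\zeta y$ with $x$ real and
$y\in\inter L_m^n$. There $H$ has degree $2n$ and no zero with $\Im\zeta\ge0$,
and $R$ has degree at most $2n$. Thus $R/H$ is holomorphic on the closed upper
half-plane including $\infty$. The maximum principle gives $|R/H|\le1$ at
$\zeta=i$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:construction}]
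The map $\beta\alpha$ is strictly positive. Replacing $\beta$ by $g_1\beta$ and
$\alpha$ by $\alpha g_2$ does not affect the claim, since $g_2^T$ can be absorbed
into $\Phi$. By Lemma~\ref{le:normal}, we may therefore assume
$\beta\alpha=D=\diag(1,s_1,\ldots,s_m)$ with $s_k\ge0$ and $\sum_ks_k>1$.

\smallskip
\emph{Step 1: An orthogonal basis of $V$.} Consider the bilinear form
\[
\{\Phi,\Psi\}=\big(\Phi(-D\partial_1,\ldots,-D\partial_n)\Psi\big)(0)
\]
on $V^{\otimes n}$. It is the $n$-th tensor power of the corresponding form on
$V$. Define $r>0$ by $r^4=2+2\sum_ks_k^2$. The basis $1,x_0,\ldots,x_m,q$ of $V$
is orthogonal, and
\[
\{1,1\}=1,\qquad\{x_0,x_0\}=-1,\qquad\{x_k,x_k\}=-s_k,\qquad\{q,q\}=r^4
\]
for $1\le k\le m$. Hence the polynomials
\[
h=q(x+ire_0)=q-r^2+2irx_0,\qquad v_0=q+r^2,\qquad v_k=2rx_k
\]
are pairwise orthogonal as well. Put $v_k'(x)=v_k(-x)$ and $b_k=\{v_k',v_k\}$ for
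$0\le k\le m$. Then $b_0=2r^4$ and $b_k=4r^2s_k$ for $k\ge1$. Consequently,
\begin{equation}\label{eq:gap}
b:=\sum_{k=0}^mb_k=2r^4+4r^2\sum_{k=1}^ms_k\;>\;2r^4+4r^2=\{h,h\}=:a .
\end{equation}
For real $x$, we also have
\begin{equation}\label{eq:sphere}
\sum_{k=0}^mv_k(x)^2=(q(x)-r^2)^2+4r^2x_0^2=|h(x)|^2=|h(-x)|^2 .
\end{equation}

\emph{Step 2: Amplification.} Choose real symmetric $M\times M$ matrices
$\Gamma_0,\ldots,\Gamma_m$ which anticommute and square to the identity. Such
matrices exist for $M=2^{m+1}$. Let $U(x)=\sum_kv_k(x)\Gamma_k$. By
\eqref{eq:sphere}, for real $x$ the matrix $U(x)/|h(x)|$ is orthogonal. Let
$R_1,\ldots,R_M\in V^{\otimes n}$ be the entries of the first row of
\[
U(x^{(1)})\,U(x^{(2)})\cdots U(x^{(n)}),
\]
where $x^{(1)},\ldots,x^{(n)}$ are the $n$ vector variables, and let
$R_\nu'(x)=R_\nu(-x)$. With $H=h^{\otimes n}$, we have
$|R_\nu|,|R_\nu'|\le|H|$ at all real points. Every product
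$\Gamma_{k_1}\cdots\Gamma_{k_n}$ is an orthogonal matrix, and therefore
\[
\sum_{\nu=1}^M\{R_\nu',R_\nu\}
=\sum_{k_1,\ldots,k_n}b_{k_1}\cdots b_{k_n}
\sum_{\nu=1}^M\big((\Gamma_{k_1}\cdots\Gamma_{k_n})_{1\nu}\big)^2=b^n .
\]
By \eqref{eq:gap}, $b^n>2Ma^n$ for all large $n$. For such $n$, fix $\nu$ with
$\{R_\nu',R_\nu\}>2a^n$, and put
\[
\Phi=H+\tfrac12R_\nu' .
\]
This polynomial is stable by Lemma~\ref{le:ball}, and
$|\Phi(0)|\ge|H(0)|/2>0$. Since $h$ is orthogonal to all $v_k$, we have
\begin{equation}\label{eq:violation}
\{\Phi,H\}=a^n<\tfrac12\{R_\nu',R_\nu\}=\{\Phi,R_\nu\}.
\end{equation}

\emph{Step 3: A zero in the tube.} For $|\rho|<1$, the polynomial
\[
f_\rho(z)=(H+\rho R_\nu)(\beta z_1,\ldots,\beta z_n)
\]
is $C^n$-stable by Lemma~\ref{le:ball}. Write $Tf_\rho=G_0+\rho G_1$. As
$\alpha^T\beta^T=D$, the chain rule gives $G_0(0)=\{\Phi,H\}$ and
$G_1(0)=\{\Phi,R_\nu\}$. By \eqref{eq:violation}, we have $|G_0(z)|<|G_1(z)|$ at
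a point $z\in\cH_{C^n}$ close to $0$. For $\rho=-G_0(z)/G_1(z)$, the polynomial
$Tf_\rho$ vanishes at $z$. It is not the zero polynomial, because $\Phi(0)\ne0$
makes $T$ invertible on polynomials.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:ls}]
Assume c). We apply Proposition~\ref{pr:liu} to $C=(K')^n\times(K^*)^n$ and
$B(\partial)=\sum_j\langle\partial_{z_j},A\,\partial_{w_j}\rangle$. A positive
map $\gamma:C\to L_m$ has the form $\sum_j(\beta_jz_j+\gamma_jw_j)$ with positive
maps $\beta_j:K'\to L_m$ and $\gamma_j:K^*\to L_m$. We compute
\[
B(\partial)(q\circ\gamma)=2\sum\nolimits_j\tr(\beta_jA\,\gamma_j^TJ).
\]
This is non-negative by \eqref{eq:leb}, because $\gamma_j^TJ:L_m\to K$ is
positive. So b) holds.

The operator in b) maps $f(z)\varphi(w)$ to
$\varphi(w_1-A^T\partial_1,\ldots,w_n-A^T\partial_n)f(z)$. Setting $w=0$ shows
that b) implies a).

Finally, suppose that c) fails. Then $\tr(\beta A\alpha)<0$ for some positive
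$\alpha$ and $\beta$, which we may take to be strictly positive. The non-zero
positive map $A$ vanishes at no interior point of $K$, since $K'$ is pointed. So
Proposition~\ref{pr:construction} applies to $C=K'$ and the maps $A\alpha$ and
$\beta$. The polynomial $\varphi(w)=\Phi(\alpha^Tw_1,\ldots,\alpha^Tw_n)$ is
$(K^*)^n$-stable and violates a).
\end{proof}

\section{The symbol theorem and simplicial cones}\label{se:main}

We come to the main result of the paper.

\begin{theorem}\label{th:main}
For a proper cone $K$, the following are equivalent.
\begin{enumerate}[label=\alph*)]
\item $K$ is simplicial.
\item For every $n$, a non-zero differential operator preserves $K^n$-stability
if and only if its symbol is stable.
\item For every $n$, every differential operator which maps all stable products
to $K^n$-stable polynomials or to zero preserves $K^n$-stability.
\end{enumerate}
If $K$ is not simplicial, then for all large $n$ there is an invertible
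differential operator with constant coefficients and stable symbol which maps
every stable product to a $K^n$-stable polynomial, but does not preserve
$K^n$-stability.
\end{theorem}

\begin{remark}
The last statement shows that the failure of b) is not due to our choice of
symbol. Let $S(\cdot,\omega)$ be any family of $K$-stable polynomials, such as
$\det(Z+W)^k$ with $\omega=(W,k)$ and $\Im W\succ0$. Then the operator maps
$\prod_jS(z_j,\omega_j)$ to a stable polynomial for all values of the parameters,
just as the identity does. So it passes the symbol test for every such kernel.
\end{remark}

The operator comes from Proposition~\ref{pr:construction}. The map $\alpha$ must
be entangled enough for that proposition to apply, while the form $q(\alpha^Tw)$
must be separable, so that Proposition~\ref{pr:separable} applies in each
variable. These two requirements are compatible because $q(\alpha^Tw)$ is
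quadratic in $\alpha$.

\subsection{Weakly entangled maps}
The first lemma is a special case of the theorem of Aubrun, Lami, Palazuelos and
Pl\'avala \cite{alpp}. We derive it from the equality case of John's theorem, in
the spirit of \cite{palmon}.

\begin{lemma}\label{le:john}
If $K\subseteq\R^{1+m}$ is not simplicial, then some positive map $L_m\to K$ is
not entanglement breaking.
\end{lemma}

\begin{proof}
Choose coordinates such that $K$ is the cone over $\{1\}\times B$, where
$B\subseteq\R^m$ is a convex body whose inscribed ellipsoid of maximal volume is
the unit ball. By John's theorem \cite{ball}, there are unit vectors $u_k$ and
weights $\lambda_k>0$ such that $\langle\cdot,u_k\rangle\le1$ on $B$,
$\sum_k\lambda_ku_k=0$ and $\sum_k\lambda_ku_ku_k^T=I_m$. For $x\in B$, this gives
\begin{equation}\label{eq:john}
0\le\sum\nolimits_k\lambda_k\big(1-\langle x,u_k\rangle\big)
\big(\|x\|+\langle x,u_k\rangle\big)=m\|x\|-\|x\|^2 ,
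\end{equation}
so that $\|x\|\le m$.

The identity is a positive map $L_m\to K$. Suppose that it is entanglement
breaking, say
\begin{equation}\label{eq:identity}
I_{1+m}=\sum\nolimits_jc_j\binom{1}{x_j}\binom{1}{y_j}^{T},
\qquad c_j>0,\quad x_j\in B,\quad\|y_j\|\le1 .
\end{equation}
Then $\sum_jc_j=1$ and $\sum_jc_j\langle x_j,y_j\rangle=m$. This forces
$\|x_j\|=m$ and $y_j=x_j/m$, and we may assume that the $x_j$ are distinct. For
$x=x_j$, every term in \eqref{eq:john} vanishes. So each $u_k$ satisfies
$\langle x_j,u_k\rangle=1$ or $u_k=-y_j$, and the second case occurs because
$\sum_k\lambda_ku_k=0$. Hence every $-y_j$ is one of the $u_k$. It follows that
$(1,y_j)\in K^*$ and that $1+\langle x_j,y_l\rangle=0$ for $l\ne j$. The first
fact and \eqref{eq:identity} show that the vectors $(1,x_j)$ generate $K$. The
second shows that they are linearly independent. Thus $K$ is simplicial, a
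contradiction.
\end{proof}

\begin{lemma}\label{le:weak}
If $K\subseteq\R^{1+m}$ is not simplicial, then there is a strictly positive
$\alpha:L_m\to K$ which is not entanglement breaking and for which $q(\alpha^Tw)$
is separable.
\end{lemma}

\begin{proof}
The entanglement breaking maps form a closed set. So by Lemma~\ref{le:john},
there is a strictly positive $\alpha_1:L_m\to K$ outside this set. Put
$D_s=\diag(1,s,\ldots,s)$, and let $s$ be the largest number in $[0,1]$ for which
$\alpha_1D_s$ is entanglement breaking. Then $1/m\le s<1$ by
Example~\ref{ex:diagonal}. Since $s<\sqrt s<1$, the strictly positive map
$\alpha=\alpha_1D_{\sqrt s}$ is not entanglement breaking. On the other hand,
write $\alpha_1D_s=\sum_ku_kl_k^T$ with $u_k\in K$ and $l_k\in L_m$. Then
\[
q(\alpha^Tw)=\langle w,\alpha_1D_sJ\alpha_1^Tw\rangle
=\sum\nolimits_k\langle u_k,w\rangle\langle\alpha_1Jl_k,w\rangle ,
\]
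and $\alpha_1Jl_k\in K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Powers of a simplicial cone are simplicial, so a) implies b) by
Theorem~\ref{th:bb}. Lemma~\ref{le:necessary} with $f=1$ shows that b) implies
c). It remains to prove the last statement, which also shows that c) implies a).

Let $K$ be non-simplicial and take $\alpha$ from Lemma~\ref{le:weak}. As $\alpha$
is not entanglement breaking, there is a strictly positive $\beta:K\to L_m$ with
$\tr(\beta\alpha)<0$. For large $n$, let $\Phi$ be given by
Proposition~\ref{pr:construction}, and put
$\varphi(w)=\Phi(\alpha^Tw_1,\ldots,\alpha^Tw_n)$. The operator
$T=\varphi(-\partial)$ is invertible, has the stable symbol $\varphi$, and does
not preserve $K^n$-stability.

Now let $f_1,\ldots,f_n$ be $K$-stable. For $0\le j\le n$ define
\[
G_j=\varphi(w_1-\partial_1,\ldots,w_j-\partial_j,w_{j+1},\ldots,w_n)\,
f_1(z_1)\cdots f_j(z_j).
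\]
We claim that $G_j$ is $K^j\times(K^*)^n$-stable. This holds for $G_0=\varphi$.
Assume it for $G_{j-1}$, and fix all variables of $G_{j-1}$ except $w_j$ in their
tubes. We obtain a $K^*$-stable polynomial $p(w_j)$. Since
$\Phi\in V^{\otimes n}$, it has degree at most two, and its quadratic part is a
multiple of the separable form $q(\alpha^Tw_j)$. By
Proposition~\ref{pr:separable}, $G_j=p(w_j-\partial_j)f_j(z_j)$ does not vanish
for $z_j\in\cH_K$ and $w_j\in\cH_{K^*}$. This proves the claim.

Setting $w=0$ in $G_n$ shows that $T(f_1\cdots f_n)$ is stable or zero. It is not
zero, since $T$ is invertible.
\end{proof}

\subsection{The case of one vector variable}
The number of variables needed in Theorem~\ref{th:main} depends on $K$. By
Example~\ref{ex:cayley}, the symbol criterion fails already for $n=1$ if
$K=\sym_N^+$ with $N\ge2$. The same is true for all non-simplicial cones with a
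centrally symmetric base, with one possible exception.

\begin{proposition}\label{pr:one}
Let $X$ be a real normed space of finite dimension at least two whose unit ball
is not a parallelogram, and let $K=\{(t,x):t\ge\|x\|_X\}$. Then some second-order
operator with constant coefficients and stable symbol does not preserve
$K$-stability.
\end{proposition}

\begin{proof}
By \cite{afjs}, the only real normed spaces on which every operator into a
Hilbert space has $2$-summing norm equal to its norm are $\R$ and
$\ell_\infty^2$. Hence there are contractions $A_1:\ell_2^m\to X$ and
$A_2:X\to\ell_2^m$ such that $A_2A_1$ has Hilbert--Schmidt norm greater than one.
We may assume $A_2A_1=\diag(s_1,\ldots,s_m)$, so that $S=\sum_ks_k^2>1$. Let
$\alpha=1\oplus A_1$ and $\beta=1\oplus A_2$. The operator
$T=q(\alpha^T\partial)$ has a stable symbol, and
$f(z)=q(\beta z+e_0)\,q(\beta z-e_0)$ is $K$-stable. From
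$q(x+e_0)q(x-e_0)=q(x)^2-2\sum_{k=0}^mx_k^2+1$ we compute
\[
(Tf)(\zeta,0)=4(3+S)\zeta^2+4(S-1),
\]
which has a root with $\Im\zeta>0$.
\end{proof}

For the cone over a square, Theorem~\ref{th:main} gives counterexamples in
sufficiently many variables, but we do not know whether one variable suffices.
We also have no description of the preservers of order three or more, even for
psd-stability.

\begin{question}
Let $K\subseteq\R^3$ be the cone over a square. Does $\varphi(-\partial)$
preserve $K$-stability for every $K^*$-stable polynomial $\varphi$?
\end{question}

\end{document}
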